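\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcR}{\mathcal{R}}

\begin{document}

\title{A short proof of the synergistic learning rate\\ in nonparametric domain adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider H\"older regression with a source sample whose covariate follows $Beta(a,1)$ and a target sample whose covariate is uniform. Zhou and Yang (2025) determined the minimax rate and showed that the two samples together can converge faster than either one alone. We give a short, self-contained proof for every smoothness $\beta>0$ and all sample sizes. A single partition of the unit interval yields both bounds: one bump on each cell gives the lower bound, and one weighted sum on each cell gives the upper bound. The different rates then come from summing geometric series. At the boundary value $a=2+1/(2\beta)$ the originally stated rate is missing a logarithmic factor, and we prove the correct one. The argument extends to several singular points and to unknown densities.
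\end{abstract}

\section{Introduction}

Consider regression under covariate shift. A source sample of size $n$ and a target sample of size $n_T$ share the model $Y=f(X)+\epsilon$, with Gaussian noise and $f$ in a H\"older ball of smoothness $\beta$ on $[0,1]$. The covariate has density $h$ in the first sample and $h_T$ in the second. Let $R(n,n_T)$ be the minimax risk under squared $L_2(h_T)$ loss.

Over large classes of pairs $(h,h_T)$, the minimax rate is the better of the two single-sample rates. This was shown by \citet{km} for classification and by \citet{pmw} for regression. For Lipschitz $f$, \citet{sz} found a particular pair for which pooling does better. \citet{zy} then treated $h(x)=ax^{a-1}$ and $h_T\equiv1$ for all $a,\beta>0$. Their main result (Theorems 1 and 2, combined in Corollary 1) states that $R(n,n_T)\asymp(n+n_T)^{-2\beta/(2\beta+1)}$ for $a\le 2+\frac1{2\beta}$, while for $a>2+\frac1{2\beta}$,
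\begin{equation}\label{eq:zy}
R(n,n_T)\asymp
\begin{cases}
n^{-\frac{2\beta+1}{2\beta+a}}, & n_T\preceq n^{\frac{2\beta+1}{2\beta+a}},\\[2pt]
(n_T/n)^{\frac1{a-1}}\,n_T^{-\frac{2\beta}{2\beta+1}}, & n^{\frac{2\beta+1}{2\beta+a}}\preceq n_T\preceq n,\\[2pt]
n_T^{-\frac{2\beta}{2\beta+1}}, & n_T\succeq n.
\end{cases}
\end{equation}
Inside the middle range the rate beats both single-sample rates. They call this the synergistic learning phenomenon (SLP).

Their lower bound combines the global entropy method of \citet{yb} with Fano arguments tuned separately to two sample size ranges. Their upper bound uses an implicitly defined bandwidth function, whose existence and differentiability have to be established. It also needs separate risk bounds for a Nadaraya--Watson estimator and for a local polynomial estimator truncated by the smallest eigenvalue of its design matrix. We know of no other proof. \citet{xzy} restate the rates and announce a refinement at $a=2+\frac1{2\beta}$, which they no longer exclude from the SLP, but their preprint omits proofs. The theory of \citet{z} concerns $\beta\le1$, holds up to logarithmic factors, and assumes a local mass condition that excludes densities with polynomial zeros. Two questions remain:
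\begin{enumerate}
\item Can one elementary argument cover all values of $a$, $\beta$, $n$ and $n_T$?
\item What can be proved at the boundary $a=2+\frac1{2\beta}$?
\end{enumerate}

In this work, we cut $[0,1]$ into cells such that a cell of length $w$ contains about $w^{-2\beta}$ observations on average. The squared error that can be achieved on such a cell, and that cannot be avoided there, is of order $w^{2\beta}$. Neither statement requires cases. No entropy bound, packing, concentration inequality or random matrix is used, and the only result quoted is a textbook inequality for two probability densities.

Adding over the cells gives the theorem of Zhou and Yang for every $a\ne2+\frac1{2\beta}$. At the boundary their upper bound is false whenever $n/(n_T+1)\to\infty$, and we prove that
\[
R(n,n_T)\asymp(n+n_T)^{-\frac{2\beta}{2\beta+1}}\log\Big(2+\frac{n}{n_T+1}\Big).
\]
In view of \citet{xzy}, we claim no priority for noticing that the boundary is special.

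The ingredients have a long history. Our cell size is a discrete form of the spread function of \citet{sz}, which Zhou and Yang also use. The lower bound follows \citet{as}, with bumps of unequal widths. Dividing responses by the design density appears in \citet{mm} and \citet{ch}, and its pooled form is the balance heuristic of \citet{vg}. For a single sample from a density with zeros, \citet{ga} found the pointwise rates. \citet{aps} found the global rates over Besov balls up to logarithmic factors, using this weighting away from the zeros and a separate estimator near them. Our contribution is to arrange these ideas so that one partition gives the whole theorem.

Section~\ref{sec:pro} fixes the notation. Section~\ref{sec:rate} contains the complete proof. Section~\ref{sec:ext} treats several singular points and unknown densities, and Section~\ref{sec:con} concludes.

\section{Problem Formulation}\label{sec:pro}

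Let $n,n_T\ge0$ be integers with $N=n+n_T\ge1$. The data are independent pairs $(X_i,Y_i)$, $1\le i\le N$, where $X_i$ has density $h$ for $i\le n$ and density $h_T$ for $i>n$, and
\[
Y_i=f(X_i)+\epsilon_i .
\]
The errors are independent of the design and normal with mean $0$ and variance $\sigma^2$, where $0<\sigma\le\overline\sigma$. As in \citet{zy}, the densities are known; Section~\ref{sec:unk} removes this assumption. The two samples enter the analysis through the pooled intensity $\lambda=nh+n_Th_T$, which satisfies
\begin{equation}\label{eq:int}
\sum_{i=1}^N\E\,g(X_i)=\int_0^1 g(y)\lambda(y)\,dy .
\end{equation}

Put $l=\lfloor\beta\rfloor$. The class $\mcH(\beta,\kappa)$ consists of the functions on $[0,1]$ with $\|f\|_\infty\le\kappa$ and $|f^{(l)}(x)-f^{(l)}(y)|\le\kappa|x-y|^{\beta-l}$. For integer $\beta$, the proofs apply equally to the convention $l=\beta-1$. By Taylor's theorem, the Taylor polynomial $P_x$ of degree $l$ of $f$ at $x$ satisfies
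\begin{equation}\label{eq:taylor}
P_x(x)=f(x),\qquad |f(y)-P_x(y)|\le\kappa|y-x|^\beta .
\end{equation}

\subsection{Minimax risks}

The quantity of interest is
\[
R(n,n_T)=\inf_{\hat f}\ \sup_{f\in\mcH(\beta,\kappa),\ 0<\sigma\le\overline\sigma}\ \E\int_0^1\big(\hat f(x)-f(x)\big)^2h_T(x)\,dx .
\]
We write $A\preceq B$ if $A\le CB$ for a constant $C$ depending only on $\beta,\kappa,\overline\sigma$ and the two densities, and $A\asymp B$ if also $B\preceq A$. Throughout,
\[
s=\frac{2\beta}{2\beta+1},\qquad H_T(I)=\int_Ih_T(x)\,dx,
\]
and $|I|$ is the length of an interval $I$.

\section{Transfer Learning Rate}\label{sec:rate}

In this section we assume that, for some $a,b>0$,
\begin{equation}\label{eq:dens}
h(x)\asymp x^{a-1},\qquad h_T(x)\asymp x^{b-1}\qquad(0<x\le1).
\end{equation}
The setting of \eqref{eq:zy} has $b=1$. A general $b$ costs nothing and is needed in Section~\ref{sec:ext}.

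We first construct the cells. Let
\[
L(r)=nr^{a-1}+n_Tr^{b-1},\qquad
m(r)=rL(r)^{\frac1{2\beta+1}}=\big(nr^{2\beta+a}+n_Tr^{2\beta+b}\big)^{\frac1{2\beta+1}} .
\]
The function $m$ is increasing, with $m(0+)=0$, $m(1)\ge1$ and $m(2r)\asymp m(r)$. Let $r_0$ be the largest of $1,\frac12,\frac14,\dots$ with $m(r_0)\le1$. Then $m(r_0)\asymp1$. For each $r$ in $\mcR=\{1,\frac12,\dots,r_0\}$, cut the shell $(r/2,r]$ into $\lceil m(r)\rceil$ intervals of equal length. These intervals are the \emph{cells}.

Since $m(r)\succeq1$ on $\mcR$, the cells of the shell $(r/2,r]$ have length of order $r/m(r)=L(r)^{-1/(2\beta+1)}$. On that shell $\lambda\asymp L(r)$ and $h_T\asymp r^{b-1}$. Hence every cell $I$ satisfies
\begin{equation}\label{eq:cell}
\lambda(x)\asymp|I|^{-(2\beta+1)},\qquad h_T(x)\asymp H_T(I)/|I|\qquad(x\in I),
\end{equation}
and
\begin{equation}\label{eq:V}
V:=\sum_{\text{cells }I}|I|^{2\beta}H_T(I)\ \asymp\ \sum_{r\in\mcR}r^bL(r)^{-s}.
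\end{equation}
The innermost shell is a single cell $I_0=(r_0/2,r_0]$. The cells cover everything except $[0,r_0/2]$, which has the same length as $I_0$ and satisfies $H_T([0,r_0/2])\preceq H_T(I_0)$.

\subsection{Minimax lower bounding}

We use the Bretagnolle--Huber inequality \citep[Lemma 2.6]{ts}: two probability densities with Kullback--Leibler divergence $D(p\|p')$ satisfy $\int\min(p,p')\ge\frac12e^{-D(p\|p')}$.

\begin{theorem}\label{th:low}
Under \eqref{eq:dens}, $R(n,n_T)\succeq V$.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{th:low}.}
Take $\sigma=\overline\sigma$. Fix a nonzero $C^\infty$ function $\psi$ supported in $(0,1)$, with $\|\psi\|_\infty\le\kappa$ and $\|\psi^{(l+1)}\|_\infty\le\kappa/2$. For a cell $I=(z,z+w]$ put $\psi_I(x)=w^\beta\psi((x-z)/w)$. For signs $\theta_I=\pm1$ put $f_\theta=\sum_I\theta_I\psi_I$.

Each $f_\theta$ lies in $\mcH(\beta,\kappa)$. Indeed $\|f_\theta\|_\infty\le\kappa$, and for $x,y$ in the closure of one cell,
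\[
|f_\theta^{(l)}(x)-f_\theta^{(l)}(y)|\le\tfrac\kappa2\,w^{\beta-l-1}|x-y|\le\tfrac\kappa2|x-y|^{\beta-l}.
\]
Since $f_\theta^{(l)}$ vanishes at the endpoints of the cells and outside the cells, the same bound with $\kappa$ in place of $\kappa/2$ holds for all $x,y$.

Fix a cell $I$ and all signs other than $\theta_I$. Let $f_\pm$ be the two resulting functions, and $p_\pm$ the corresponding densities of the whole sample. By \eqref{eq:int} and \eqref{eq:cell},
\[
D(p_+\|p_-)=\frac{2}{\sigma^2}\int\psi_I^2\lambda\preceq1,\qquad \int\psi_I^2h_T\asymp|I|^{2\beta}H_T(I).
\]
Any estimator satisfies $(\hat f-f_+)^2+(\hat f-f_-)^2\ge2\psi_I^2$ pointwise. Therefore
\[
\frac12\sum_\pm\E_{f_\pm}\int_I(\hat f-f_\pm)^2h_T\ \ge\ \int\psi_I^2h_T\cdot\int\min(p_+,p_-)\ \succeq\ |I|^{2\beta}H_T(I).
\]
Average over the other signs and sum over $I$. The risk of $\hat f$, averaged over all $\theta$, is then $\succeq V$. \qed

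\subsection{Minimax upper bounding}

\begin{theorem}\label{th:up}
Under \eqref{eq:dens}, $R(n,n_T)\preceq V$.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{th:up}.}
Let $\phi_0,\dots,\phi_l$ be an orthonormal basis, in $L_2[0,1]$, of the polynomials of degree at most $l$. Given $x$, let $I(x)=(z,z+w]$ be the cell containing $x$, or $I_0$ if $x\le r_0/2$. Define
\[
K_x(y)=\frac{\mathbf 1\{y\in I(x)\}}{w}\sum_{k=0}^l\phi_k\Big(\frac{x-z}w\Big)\phi_k\Big(\frac{y-z}w\Big),
\qquad
\hat f(x)=\sum_{i=1}^N\frac{K_x(X_i)}{\lambda(X_i)}\,Y_i .
\]
By orthonormality, $\int K_x(y)P(y)\,dy=P(x)$ for every polynomial $P$ of degree at most $l$, whether or not $x\in I(x)$. Since $|x-z|\le w$, we have $|K_x|\preceq1/w$, and $|y-x|\le2w$ for $y\in I(x)$.

By \eqref{eq:int}, $\E\hat f(x)=\int K_xf$. So \eqref{eq:taylor} gives
\[
|\E\hat f(x)-f(x)|=\Big|\int K_x\,(f-P_x)\Big|\preceq w^\beta .
\]
The summands of $\hat f(x)$ are independent. So \eqref{eq:int} and \eqref{eq:cell} give
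\[
\operatorname{Var}\hat f(x)\le(\kappa^2+\overline\sigma^2)\int_{I(x)}\frac{K_x^2}{\lambda}\preceq w\cdot w^{-2}\cdot w^{2\beta+1}=w^{2\beta}.
\]
Thus
\begin{equation}\label{eq:point}
\E\big(\hat f(x)-f(x)\big)^2\preceq|I(x)|^{2\beta}.
\end{equation}
Integrate against $h_T$. The cells contribute $\preceq V$, and $[0,r_0/2]$ contributes $\preceq|I_0|^{2\beta}H_T(I_0)\le V$. \qed

\subsection{Optimal transfer learning rate and synergistic learning phenomenon}

It remains to evaluate \eqref{eq:V}. Put
\[
\gamma=\frac{2\beta+b}{2\beta+a},\qquad\text{and, if }a>b,\qquad q=\frac{\gamma(1-s)}{1-\gamma}=\frac{2\beta+b}{(2\beta+1)(a-b)} .
\]
The cases $\gamma>s$, $\gamma=s$ and $\gamma<s$ correspond to $a$ being less than, equal to and greater than $1+b(1+\frac1{2\beta})$. For $b=1$ this threshold is $2+\frac1{2\beta}$, and $q=\frac1{a-1}$. For $n,n_T\ge1$, the synergistic acceleration rate of \citet{zy} is
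\[
S=\min\{R(n,0),R(0,n_T)\}\big/R(n,n_T).
\]

\begin{corollary}\label{cor}
Assume \eqref{eq:dens}. The following hold for any fixed constants in the range conditions.
\begin{itemize}
\item[(a)] The minimax rate is
\[
R(n,n_T)\asymp
\begin{cases}
N^{-s}, & \gamma>s,\\
N^{-s}\log\big(2+\frac n{n_T+1}\big), & \gamma=s,\\
n^{-\gamma}, & \gamma<s,\quad n_T\preceq n^\gamma,\\
(n_T/n)^q\,n_T^{-s}, & \gamma<s,\quad n^\gamma\preceq n_T\preceq n,\\
n_T^{-s}, & \gamma<s,\quad n_T\succeq n.
\end{cases}
\]
\item[(b)] The acceleration rate is
\[
S\asymp
\begin{cases}
(n_T/n^\gamma)^{s-q}, & \gamma<s,\quad n^\gamma\preceq n_T\preceq n^{\gamma/s},\\
(n/n_T)^q, & \gamma<s,\quad n^{\gamma/s}\preceq n_T\preceq n,\\
\min\{\log(2+n),(n/n_T)^s\}\big/\log(2+n/n_T), & \gamma=s,\quad n_T\preceq n,\\
1, & \text{otherwise}.
\end{cases}
\]
\end{itemize}
\end{corollary}

\noindent\textbf{Proof of Corollary~\ref{cor}.}
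By Theorems~\ref{th:low} and~\ref{th:up}, $R(n,n_T)\asymp V$. With the convention $1/0=\infty$, the terms of \eqref{eq:V} are
\begin{equation}\label{eq:term}
r^bL(r)^{-s}\asymp\min\{n^{-s}r^{d},\ n_T^{-s}r^{d_T}\},
\end{equation}
where $d=b-s(a-1)=(2\beta+a)(\gamma-s)$ and $d_T=b-s(b-1)>0$.

Case (I): $d>0$ or $n_T\ge n$. The term $r=1$ equals $N^{-s}$. The entry of \eqref{eq:term} belonging to the larger sample (the target, in a tie) bounds the terms by a convergent geometric series with sum $\preceq N^{-s}$. Hence $V\asymp N^{-s}$.

Case (II): $d\le0$ and $n_T<n$. Here $a>b$, and the source part of $L(r)$ is the larger one exactly when $r\ge v:=(n_T/n)^{1/(a-b)}$. Let $u=\max(v,r_0)\le1$. The terms with $r\ge u$ have order $n^{-s}r^d$, and one of them has $r<2u$. Terms with $r<u$ occur only if $u=v$, and their sum is $\preceq n_T^{-s}v^{d_T}=n^{-s}u^d$. Therefore
\[
V\asymp n^{-s}u^d\quad\text{if }d<0,\qquad V\asymp n^{-s}\log(2/u)\quad\text{if }d=0 .
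\]
Moreover $u\asymp\max\{v,n^{-1/(2\beta+a)}\}$, because
\[
nr_0^{2\beta+a}\le m(r_0)^{2\beta+1}\le1\qquad\text{and}\qquad 2nu^{2\beta+a}\ge m(u)^{2\beta+1}\ge m(r_0)^{2\beta+1}\succeq1 .
\]
For $d=0$ this gives $\log(2/u)\asymp1+\log\min(n/n_T,n)\asymp\log(2+\frac n{n_T+1})$. For $d<0$, using $a-b=(2\beta+a)(1-\gamma)$, it gives
\begin{equation}\label{eq:min}
V\asymp n^{-s}\min\Big\{n^{s-\gamma},\ (n/n_T)^{\frac{s-\gamma}{1-\gamma}}\Big\}.
\end{equation}
The two entries cross at $n_T=n^\gamma$, and $\frac{s-\gamma}{1-\gamma}=s-q$.

Adjacent formulas in (a) have the same order when $n_T\asymp n^\gamma$ or $n_T\asymp n$, so the constants in the range conditions do not matter. This proves (a). Part (b) follows by division: by (a), $R(0,n_T)\asymp n_T^{-s}$, and $R(n,0)$ has order $n^{-s}$, $n^{-s}\log(2+n)$ or $n^{-\gamma}$ according as $\gamma>s$, $\gamma=s$ or $\gamma<s$. \qed

\medskip
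\noindent\textbf{Remark.} For $b=1$ and $a\ne2+\frac1{2\beta}$, this is Corollary 1 of \citet{zy}, including its sample size regions. At $a=2+\frac1{2\beta}$ their lower bound remains true, but their Theorem 2(I) does not. For example, $\beta=\frac12$, $a=3$ and $n_T=0$ give $R\asymp n^{-1/2}\log n$, because each of the order $\log n$ shells contributes order $n^{-1/2}$. A logarithm does appear in their calculation and is then removed by appeal to a source-only estimator. Theorem~\ref{th:low} shows that no estimator removes it. By part (b), the SLP also occurs at the boundary, exactly when $n/n_T\to\infty$ and $\log(n/n_T)=o(\log n)$.

\section{Extension}\label{sec:ext}

\subsection{Densities with several singular points}

Suppose that $[0,1]$ is a union of finitely many intervals $A_j$ with disjoint interiors. Suppose also that each $A_j$ has an endpoint $z_j$ and exponents $a_j,b_j>0$ such that, in the interior of $A_j$,
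\begin{equation}\label{eq:gen}
h(x)\asymp|x-z_j|^{a_j-1},\qquad h_T(x)\asymp|x-z_j|^{b_j-1}.
\end{equation}
This includes the setting of Theorem 3 of \citet{zy}: take the one-sided neighborhoods of the singular points as pieces, and give the remaining pieces the exponents $a_j=b_j=1$. It also includes any two beta densities, by cutting at $\frac12$. Put $\gamma_j=(2\beta+b_j)/(2\beta+a_j)$.

\begin{theorem}\label{th:gen}
Under \eqref{eq:gen}, Corollary~\ref{cor} holds with $\gamma=\min_j\gamma_j$ and $q=\gamma(1-s)/(1-\gamma)$.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{th:gen}.}
Build the cells for the exponents $(a_j,b_j)$ and carry them to $A_j$ by the affine bijection sending $0$ to $z_j$. Lengths change by a fixed factor, so all the cells satisfy \eqref{eq:cell}. Each piece has one uncovered interval, adjacent to its innermost cell, of the same length and of comparable target mass. The proofs of Theorems~\ref{th:low} and~\ref{th:up} use nothing else. Hence $R(n,n_T)\asymp\sum_jV_j$, where $V_j$ has the order given by Corollary~\ref{cor}(a) for $\gamma_j$.

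It remains to see that the smallest $\gamma_j$ dominates. If $n_T\ge n$, every $V_j$ has order $N^{-s}$. If $n_T<n$, then $n^sV_j$ has order $1$ for $\gamma_j>s$, and order $\log(2+\frac n{n_T+1})$ for $\gamma_j=s$. For $\gamma_j<s$ it has the order of the minimum in \eqref{eq:min}. That minimum is nonincreasing in $\gamma_j$ and is at least $(\frac n{n_T+1})^{s-\gamma_j}$, which dominates the logarithm. \qed

\medskip
The transfer singularity points of \citet{zy} are the $z_j$ with $\gamma_j<s$. So this is their Theorem 3, with the same correction when $\min_j\gamma_j=s$.

\subsection{Unknown densities}\label{sec:unk}

The estimator of Theorem~\ref{th:up} uses $\lambda$. Interpolation avoids this, and still needs no eigenvalue bound. The window below is chosen by balancing bias against the observed number of design points, as in \citet{gu} and \citet{ga}.

Split an interval $I\subset[0,1]$ into $2l+1$ equal parts, and call the odd-numbered ones $J_0,\dots,J_l$. Let $N_j$ be the number of design points in $J_j$, and let $k(I)=\min_jN_j$. For each $i\le k(I)$, take the $i$th observation, in index order, from each $J_j$. Interpolate these $l+1$ observations by a polynomial of degree at most $l$. Let $\hat f_I$ be the average of the $k(I)$ polynomials, or $0$ if $k(I)=0$. Put
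\[
B(I)=|I|^{2\beta}+\frac1{k(I)+1}.
\]
Call $I$ \emph{admissible} for $x$ if it has rational endpoints and all its points are within $4|I|$ of $x$. Set $\tilde f(x)=\hat f_I(x)$, where $I$ is the first admissible interval, in a fixed enumeration, for which $B(I)$ is at most twice its infimum over admissible intervals. This estimator depends only on the data and on $\beta$.

\begin{theorem}\label{th:unk}
Under \eqref{eq:gen}, the maximum risk of $\tilde f$ is $\preceq R(n,n_T)$.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{th:unk}.}
Condition on the design, and let $I$ be admissible for $x$. The nodes of each interpolation are at least $|I|/(2l+1)$ apart and within $4|I|$ of $x$. Their Lagrange weights at $x$ are therefore bounded by $(8l+4)^l$, and they reproduce $P_x$. If $k(I)\ge1$, then $\hat f_I(x)$ has bias $\preceq|I|^\beta$ by \eqref{eq:taylor}, and variance $\preceq1/k(I)$. If $k(I)=0$, its error is at most $\kappa$. In both cases the conditional mean squared error is $\preceq B(I)$.

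The selected interval depends only on the design. Hence $\E(\tilde f(x)-f(x))^2\preceq\E B(I')$ for every fixed admissible $I'$. Let $w=|I(x)|$, and take for $I'$ a subinterval of the cell $I(x)$ with rational endpoints and length at least $w/2$. It is admissible because $I(x)$ lies within $2w$ of $x$. Each of its counts $N_j$ is a sum of independent Bernoulli variables, with mean $\mu_j=\int_{J_j}\lambda\asymp w^{-2\beta}$ by \eqref{eq:cell}. Thus
\[
\E\frac1{k(I')+1}\le\sum_{j=0}^l\E\frac1{N_j+1}=\sum_{j=0}^l\int_0^1\E\,t^{N_j}\,dt\le\sum_{j=0}^l\int_0^1e^{-(1-t)\mu_j}\,dt\preceq w^{2\beta}.
\]
So $\tilde f$ satisfies \eqref{eq:point}, and its risk is $\preceq\sum_jV_j\preceq R(n,n_T)$. \qed

\medskip
The constants in this proof and in Theorem~\ref{th:low} are uniform over beta densities whose parameters lie in a compact subset of $(0,\infty)$. Thus the minimax risk is attained, up to a constant, in the setting of Theorem 4 of \citet{zy}, without sample splitting or estimation of the parameters.

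\section{Concluding Remarks}\label{sec:con}

The minimax risk is a sum over dyadic shells, and each shell contributes the classical rate for its own pooled intensity. This explains the SLP. When $\gamma<s$, the source's error grows as the shells approach the singular point, while the target's error shrinks. For $n^\gamma\preceq n_T\preceq n$, the sum is governed by the shell on which the two samples are equally dense, and its contribution depends on both sample sizes. When $\gamma=s$, all shells dominated by the source contribute equally, which produces the logarithm.

We have taken $\beta$ as known throughout. Adaptation to $\beta$, which \citet{zy} study in their Theorem 5, is not addressed here.

\end{document}
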